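# A Truly Subcubic Algorithm for the $k$-Dyck Edit Distance Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Dyck edit distance problem, we are given a sequence $S$ of $n$ parentheses and a threshold $k$. The task is to find the least number of insertions, deletions, and substitutions that make $S$ well parenthesized, or to report that more than $k$ are needed. Fried et al. solved the problem in $O(n+k^{4.544184})$ time. Recently di Gravina reached $O(n+k^3\log^2k)$, whose exponent is conditionally optimal for combinatorial algorithms.

We give the first algorithms that are truly subcubic in $k$: a Las Vegas algorithm with expected time $O(n+k^{2.732409})$ and a deterministic algorithm with time $O(n+k^{2.875001})$. They reduce the problem to $\tilde O(k^2)$ adaptively chosen entries of $(\min,+)$ products, and use fast matrix multiplication to compute each entry in time sublinear in $k$.

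## 1 Introduction

A sequence of parentheses of several types is a *Dyck sequence* if its characters can be paired, without crossings, so that each pair is an opening parenthesis followed by the closing parenthesis of the same type. Such sequences model nested structure in programs, markup, and trees.

**Dyck edit distance.** The Dyck edit distance $\mathsf{ed}(S)$ is the least number of insertions, deletions, and substitutions that turn $S$ into a Dyck sequence. Dynamic programming computes it in $O(n^3)$ time. Bringmann et al. [BGSV19] reduced it to structured $(\min,+)$ products through Valiant's parser [Val75]. With the products of Chi et al. [CDXZ22], derandomized by Jin et al. [JPSX26], this takes $n^{(3+\omega)/2+o(1)}$ time, where $\omega$ is the matrix multiplication exponent. Under the combinatorial clique conjecture, no combinatorial algorithm is truly subcubic [ABV15].

### 1.1 The $k$-Dyck edit distance problem

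Given $S$ and $k$, the goal is to compute $\min\{\mathsf{ed}(S),k+1\}$.

**Earlier algorithms.** Backurs and Onak [BO16] obtained $O(n+k^{16})$ time. Fried et al. [FGK+24] improved this to $O(n+k^5)$ combinatorially. With fast matrix multiplication they obtained $O(n+k^{4.853059})$ deterministic and $O(n+k^{4.544184})$ randomized time; see also Dürr [Dür23]. The best previous bound is the deterministic $O(n+k^3\log^2k)$ of di Gravina [dG26].

**Our results.** Let $\omega(a,b,c)$ be the exponent of multiplying an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix.

**Theorem 1.1.** *Fix $\varepsilon>0$ and $\xi\in(0,\frac12]$. Given a sequence $S$ of $n$ parentheses and a threshold $k$, the value $\min\{\mathsf{ed}(S),k+1\}$ can be computed*

1. *by a Las Vegas algorithm in expected time $O\big(n+k^{3-\xi+\varepsilon}+k^{\xi+\omega(1,1,1+\xi)+\varepsilon}\big)$;*
2. *deterministically in time $O\big(n+k^{(15+\omega)/6+\varepsilon}\big)$.*

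Taking $\xi=(3-\omega)/3$ gives the exponent $2+\omega/3+\varepsilon$, so any bound $\omega<3$ makes both algorithms subcubic. The numbers in the abstract use $\omega\le\frac94$ [OAI26] and $\omega(1,1,t)\le1+t+\frac1{4t}$ for $t\ge\frac12$ [Uzn26, Corollary 1.2]. For $\xi=(\sqrt{13}-2)/6$, the randomized exponent is $(20-\sqrt{13})/6+\varepsilon$, where $(20-\sqrt{13})/6<2.732409$.

The natural target is the exponent $(3+\omega)/2\le2.625$, which would match the case $k=n$. We do not reach it. The end of Section 5 identifies where the loss occurs.

### 1.2 Algorithmic overview and organization

**Monotone lines.** Let $D[i,j]$ be the distance of $S[i..j)$. After a correction by heights, the rows and columns of $D$ are monotone, so each has a description of size $\tilde O(k)$. This observation is due to di Gravina. As in [FGK+24], it suffices to split substrings at $\tilde O(k)$ *pivots*. The expensive operation is to evaluate $\min_m D[i,m]+D[m,j]$ over the pivots $m$.

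**Forbidding pairs.** An optimal solution matches parentheses deep inside two disjoint subtrees only where a certain row of $D$ fails to decrease. A monotone row has few such places. Skipping the other entries would destroy monotonicity, so we instead charge the corresponding pairs as mismatches and solve the modified instance exactly. Section 2 shows that the structure of $D$ survives this change. Section 3 reduces the problem to $\tilde O(k^2)$ split evaluations and $O(n)+\tilde O(k^{2.5})$ further work.

**Evaluating splits.** Sections 4 and 5 evaluate each split in $\tilde O(k^{1-\xi})$ time, using tables built along Valiant's recursion. Section 6 gives the underlying $(\min,+)$ data structure.

## 2 Combinatorial observations

We use a word RAM. Parenthesis types are integers bounded by $n^{O(1)}$, and we assume $2\le k\le n$. The notation $\tilde O$ hides powers of $\log n$; note that $\tilde O(k^c)\subseteq O(n+k^{c+\varepsilon})$.

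The character $S[x]$ lies between *positions* $x$ and $x+1$, its *ends*. The *height* $H(i)$ is the number of openings minus the number of closings in $S[0..i)$. *Peaks* and *valleys* are the interior local maxima and minima of $H$, and they cut $S$ into *runs*. A word is *balanced* if it is a Dyck sequence when types are ignored. The usual stack matching, ignoring types, pairs characters into *twins*. The number of characters of $S[i..j)$ without a twin in $S[i..j)$ is
$$d(i,j)=H(i)+H(j)-2\min_{i\le m\le j}H(m).$$
Reversing $S$ and flipping all parentheses turns each statement below into a mirror statement. We use these freely.

### 2.1 Restricted matchings

A pair $(x,y)$ with $x<y$ is *compatible* if $S[x]S[y]$ is a Dyck sequence. Fix any set $F$ of compatible pairs, called *free*. In a noncrossing partial matching:

- a free pair costs 0;
- a pair consisting of a closing followed by an opening costs 2;
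- every other pair, and every unmatched character, costs 1.

The *cost* of a subsequence of $S$ is the least cost of such a matching on it. If all compatible pairs are free, this is the standard description of $\mathsf{ed}$.

**Lemma 2.1** (for (c), cf. [dG26, Lemma 3.1]). *In any subsequence of $S$:*

*(a) Deleting a character changes the cost by at most 1. Deleting an initial closing does not increase it.*

*(b) Deleting a contiguous balanced part does not increase the cost.*

*(c) Deleting the first two characters, $t$ of which are closings, increases the cost by at most $1-t$.*

*Proof.* For (a), leave the partner of the deleted character unmatched.

For (b) and (c), take an optimal matching without pairs of cost 2, and delete two adjacent characters $u,v$. If two characters lose their partners, pair them; this creates no crossing. If only one does, leave it unmatched.

For (b), it suffices to treat an opening $u$ followed by a closing $v$. If exactly one character loses its partner, then $u$ or $v$ was unmatched, which pays for it. If two do, the old pairs were not both free, since they would cross. If neither was free, we save 2. If one was free, we save 1, and the new pair starts with an opening or ends with a closing, so it costs at most 1.

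For (c), the claim is clear if $u,v$ were paired together. Otherwise each closing among them saves 1, which suffices unless the new pair costs 2. In that case the partner of $u$ is an opening. Then $u$ is an opening too, and its pair saves an extra 1. ∎

A *state* is a pair of positions $i\le j$. From now on $D[i,j]$ is the cost of $S[i..j)$, and
$$a[i,j]=2D[i,j]+H(j)-H(i),\qquad b[i,j]=2D[i,j]-H(j)+H(i).$$

**Corollary 2.2.** *For $i\le m\le j$:*

1. *$D[i,j]\le D[i,m]+D[m,j]$, and likewise for $a$ and $b$. We call $m$ tight for $(i,j)$ if equality holds.*
2. *$d(i,j)\le2D[i,j]$. Hence $0\le a[i,j],b[i,j]\le4D[i,j]$.*
3. *$a[m,j]\le a[i,j]+((m-i)\bmod2)$ and $b[i,m]\le b[i,j]+((j-m)\bmod2)$.*
4. *$|D[i,j]-D[i,m]|\le D[m,j]$ and $|D[i,j]-D[m,j]|\le D[i,m]$.*

*Proof.* Item 1 is concatenation. For item 2, deleting the at most $2D[i,j]$ characters outside free pairs leaves a balanced word, and each deletion changes $d$ by 1. Item 3 follows from Lemma 2.1(a,c). Items 2 and 3 give $2D[i,m]\le2D[i,j]+2D[m,j]+1$, which together with item 1 gives item 4. ∎

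We refer to these facts as (1)–(4). The next lemma was proved in [FGK+24] for the case in which all compatible pairs are free.

**Lemma 2.3.** *If $j-i\ge2$, then an optimal matching of $S[i..j)$ pairs its first and last characters, or some tight $m\in(i..j)$ is within distance 2 of $i$ or $j$, or within distance 1 of a valley.*

*Proof.* If the first alternative fails, there is a tight $m\in(i..j)$. Take one of least height, and suppose it is not of the stated form. Then two closings follow $m$ or two openings precede it; assume the former. Lemma 2.1(c) gives $D[m+2,j]\le D[m,j]-1$, while $D[i,m+2]\le D[i,m]+1$. So $m+2$ is tight and lower, a contradiction. ∎

**Lemma 2.4.** *Let $\max\{i,i'\}\le\min\{j,j'\}$, with only openings between $i$ and $i'$ and only closings between $j$ and $j'$. If $i\le i'$ or $j\ge j'$, then*
$$D[i,j]\le D[i',j']+\lceil(|i-i'|+|j-j'|)/2\rceil.$$

*Proof.* By (4), moving one endpoint by at most 2 costs at most 1. It remains to move both by 1. If both move outward, pair the two new characters. Otherwise, by symmetry, we remove the first opening and append a closing. Pair this closing with the former partner of the opening, if there was one. ∎

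### 2.2 Heavy paths

First delete adjacent compatible pairs exhaustively, using a stack. By Lemma 2.1(b), this preserves $\mathsf{ed}(S)$. In every matching, each peak is now adjacent to a character outside the free pairs. As in [BO16], we may therefore reject if there are more than $2k$ peaks. By (2), we may also reject if there are more than $2k$ twinless characters.

The twin pairs form a forest whose leaves are the peaks. Decompose it into *paths* by joining each node to a child with the most leaves. The characters of a path $\pi$ are some openings followed by their twins. The *span* $Z_\pi=S[\alpha_\pi..\beta_\pi)$ extends from the first of these to the last. The *depth* of a character of $\pi$ is the number of pairs of $\pi$ enclosing its own pair. The maximal spans properly inside $Z_\pi$ *hang* from $\pi$. Each character lies in at most $\lambda=O(\log k)$ spans.

The next lemma follows the reductions to string edit distance in [KS23, DGH+25].

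**Lemma 2.5.** *In $O(n)+\tilde O(k^2)$ time, we can either conclude that $\mathsf{ed}(S)>k$, or find a noncrossing reference matching of compatible pairs, each within one path, that misses $O(k\lambda)$ characters.*

*Proof.* Suppose $\mathsf{ed}(S)\le k$. Call a character bad if it is in no zero-cost pair of a fixed optimal matching. There are at most $2k$ bad characters. In a balanced substring with $u$ bad characters, at most $u$ others have their partners outside, because deleting the bad ones raises $d$ by at most $u$.

Apply this to $Z_\pi$ and to the spans hanging from $\pi$. If $Z_\pi$ has $u_\pi$ bad characters, then all but $3u_\pi$ characters of $\pi$ are in zero-cost pairs within $\pi$. Let $e_\pi$ be the string edit distance between the types of the openings of $\pi$ and the reversed types of its closings. Then $e_\pi\le3u_\pi$, so $\sum_\pi e_\pi\le6k\lambda$.

The Landau–Vishkin algorithm [LV88] finds an optimal alignment of the two strings in linear time plus $O(e_\pi^2)$. Run it on all paths, rejecting as soon as the total exceeds $6k\lambda$. Take the pairs of aligned equal types. ∎

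Call the characters missed by the reference matching *marked*, and let $w(i,j)$ count those in $S[i..j)$. Put
$$c_\pi=w(\alpha_\pi,\beta_\pi)\ge1,\qquad \kappa=2k+w(0,n)+\sum_\pi c_\pi=\tilde O(k).$$
The set $F$ will always contain the reference matching. In particular, $D[\alpha_\pi,\beta_\pi]\le c_\pi$.

**Lemma 2.6.** *Every state satisfies*
$$2D[i,j]\le d(i,j)+3w(i,j)+2.\tag5$$
*If $\alpha_\pi\le i\le\beta_\pi\le j$, then*
$$a[\beta_\pi,j]-1\le a[i,j]\le a[\beta_\pi,j]+5c_\pi.\tag6$$

*Proof.* Leave the marked characters unmatched and keep the reference pairs inside $S[i..j)$. At most $d(i,j)+w(i,j)$ characters remain, with all closings before all openings. Pairing consecutive ones of equal orientation gives (5). In particular $a[i,\beta_\pi]\le3c_\pi+2\le 5c_\pi$, so (6) follows from (1) and (3). ∎

## 3 Reduction to $\tilde O(k^2)$ split requests

### 3.1 Definitions and combinatorial observations

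Let $\bar c_\pi$ be the least power of two that is at least $64c_\pi$.

**Definition 3.1** (Pivots and pieces). The *pivots* are:

- $0$, $n$, and all endpoints of spans;
- all positions within distance 1 of a peak or valley;
- both ends of each twinless character, and of each character of depth less than $\bar c_\pi$ on a path $\pi$;
- the lower end of each character whose depth is a power of two.

They cut $S$ into $\tilde O(k)$ *pieces*. A piece is *long* if it has at least two characters.

Put $\Lambda=100\kappa$. Let $N=\tilde O(k)$ be a power of two that is at least $\Lambda$ and at least the number of pieces. Let $P$ be the largest power of two not exceeding $N^\xi$, and let $\rho=N/P\ge P$.

A long piece $X$ lies in one run and on one path $\pi$. Its depths lie in $[2^e..2^{e+1})$ for some $2^e\ge\bar c_\pi$. Its *scale* is
$$s(X)=\min\{2^e,\max\{P,\bar c_\pi\}\}.$$
Let $p_\pi$ be $c_\pi$ plus the number of pieces on $\pi$, so that $\sum_\pi p_\pi=\tilde O(k)$.

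**Lines.** A value $v$ is *admissible* at $(i,j)$ if $2v+|H(i)-H(j)|\le\Lambda$. The state is *small* if $D[i,j]$ is admissible, that is, if $a[i,j],b[i,j]\le\Lambda$. This holds whenever $D[i,j]\le25\kappa$. If $D[i,m]+D[m,j]$ is admissible, then both parts are small, since $a,b\ge0$. The same holds for the inside of an enclosing pair. We therefore treat all states that are not small as having value $\infty$.

A *line* is a row or a column. A *segment* of column $j$ is a maximal progression $i,i+2,\dots$, with the characters $S[i]$ in one piece, on which $(i,j)$ is small and $a[i,j]$ is constant. Segments of rows are the mirror notion, with $b$ in place of $a$.

**Lemma 3.2.** *A line has $\tilde O(k)$ segments. A column $j\ge\beta_\pi$ has $O(p_\pi)$ segments on the pieces of $\pi$. If a line has $t$ segments in a piece, they can be found with $\tilde O(1+t)$ evaluations of $D$.*

*Proof.* By (1) and (3), prepending two openings does not decrease $a$ and does not increase $b$. Prepending two closings preserves $a$ and increases $b$. So $a$ and $b$ are monotone within a piece and a parity class, and the small states form an interval there. Smallness means $a\le\Lambda$ where $H(j)\ge H(i)$, and $b\le\Lambda$ elsewhere. Binary search therefore finds this interval and then its segments. The counts follow from (3) and (6). ∎

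**Blocks and cells.** For a power of two $r$, group the pieces into consecutive *blocks of order $r$*, each with $r$ pieces except possibly the last. The blocks form a binary tree. A *cell* is a pair of pieces $X\le Y$. It contains the states with $S[i]\in X$ and $S[j-1]\in Y$.

We process cells in Valiant's order [Val75, Okh14], starting from the root paired with itself. Write $I_1,I_2$ for the halves of a block $I$.

- For $(I,I)$, recurse on $(I_1,I_1),(I_2,I_2),(I_1,I_2)$.
- For $(I,J)$ with $I<J$, recurse on $(I_2,J_1),(I_1,J_1),(I_2,J_2),(I_1,J_2)$.

Induction gives the following property.

> **(O)** When a cell of $(I,J)$ is processed, every other pair $(I',J')$ of the same order with $I\le I'\le J'\le J$ is finished.

Within one run, $D[i,j]=\lceil(j-i)/2\rceil$. Consider then a cell with $X=S[x_0..x_1)$ and $Y=S[y_0..y_1)$ in different runs. Let $R=[x_0..x_1]\times[y_0..y_1]$. Let $M$ consist of the positions of $[x_1..y_0]$ that are pivots or equal $x_1+1$ or $y_0-1$. On $R$ define
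$$G[i,j]=\min_{m\in M}\big(D[i,m]+D[m,j]\big).$$
A *step* leads from $(i,j)$ to $(i-u,j+v)$ within $R$, where $u,v\ge0$ and $1\le u+v\le2$. The *diagonal* step $u=v=1$ has the cost of the pair $(i-1,j)$. The other steps cost 1. Let $\gamma\in\{1,2\}$ be the cost of a non-free pair in $X\times Y$.

**Lemma 3.3.** *On $R$, $D[i,j]$ is the minimum of $G[i,j]$ and of $D[i',j']$ plus the step cost, over all steps from $(i',j')$ to $(i,j)$. Moreover, for $i<x_1$ and $j>y_0$,*
$$D[i,j]=\min\Big\{G[i,j],\ G[i+1,j-1]+\gamma,\ \min_{(x,y)}D[x+1,y]+\Big\lceil\tfrac{(x-i)+(j-1-y)}2\Big\rceil\Big\},\tag7$$
*where $(x,y)$ ranges over the free pairs in $X\times Y$ with $x\ge i$ and $y<j$.*

*Proof.* Every term is an upper bound on $D[i,j]$. If $i=x_1$ or $j=y_0$, then $G=D$. If $x_1=y_0$, both pieces are single characters and the claim is clear. Otherwise each alternative of Lemma 2.3 is a step or a split in $M$. This proves the first claim.

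Now unroll this recurrence into a sequence of steps starting at a value of $G$. If some step is free, the last such step gives the third term of (7). Otherwise, replace the diagonal steps, two at a time, by two non-diagonal steps, and put any remaining diagonal step last. A non-diagonal step increases $G$ by at most 1, so we obtain one of the first two terms. ∎

**Looking ahead.** Let $j$ be an interior position of a long piece $Y$ of closings on a path $\sigma$, and let $t\le s(Y)$ be even. Write $j^{(t)}$ for the first position after $j$ of height $H(j)-t$. It is at most $\beta_\sigma$ and has the parity of $j$. For $m\le j$, call $j$ a *$t$-riser* of row $m$ if $(m,j)$ and $(m,j^{(t)})$ are small and $D[m,j^{(t)}]\ge D[m,j]$.

**Lemma 3.4.** *For each $t$, row $m$ has $\tilde O(k)$ $t$-risers, of which $O(c_\sigma)$ lie on any path $\sigma$ with $\alpha_\sigma\ge m$. Each is within distance $t$ of the right end of a segment of the row.*

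*Proof.* A riser satisfies $b[m,j^{(t)}]\ge b[m,j]+t$, which gives the last claim. For a fixed path $\sigma$, the intervals $[j..j^{(t)})$ cover each position at most $t$ times. By (3), the number of risers of one parity on $\sigma$ is thus at most the increase of $\min\{b[m,\cdot],\Lambda\}$ across $Z_\sigma$ in that parity. These increases sum to $O(\lambda\Lambda)$. If $\alpha_\sigma\ge m$, the mirror of (6) bounds the increase by $5c_\sigma+1$. ∎

We also need a set $E$ of exceptional positions. It contains all pivots. In addition, for each order $r$, each boundary $q$ between blocks of order $r$, and each path $\sigma$ with $\alpha_\sigma<q<\beta_\sigma$, it contains the ends of the $r$ characters of $\sigma$ nearest to $q$ on each side. Then $|E|=\tilde O(k)$. Any part of $S[j..j^{(t)})$ has at most $t$ characters of $\sigma$, which gives:

> **(L)** If $j\notin E$ and $t\le r$, then $S[j..j^{(t)})$ lies in one block of order $r$.

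### 3.2 The algorithm

To process a cell, we first decide which of its pairs are free. We then compute, within the cell, the segments of rows $x_0,x_0+1$ and of columns $y_1,y_1-1$. These are the *stored lines*. By (O), the values on row $x_1$ and column $y_0$ are already known, and so are both parts of every split in $M$.

The value $D[i,j]$ depends only on pairs inside $S[i..j)$, so later decisions never change it. All arguments below hold for every continuation of the decisions made so far.

After standard $O(n)$-time preprocessing, the following take $\tilde O(1)$ time: evaluating $d$, $w$ and $j^{(t)}$; finding the next occurrence of a symbol at a given parity; and longest common extension queries on $S$ and its mirror image.

#### Choosing the free pairs

A cell is *critical* if $X$ is a long piece of openings, $Y$ is a long piece of closings, and their paths have disjoint spans. Outside critical cells, all compatible pairs are free. This includes the reference pairs.

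In a critical cell, assume $s=s(X)\le s(Y)$; otherwise use the mirror construction. Let $\pi$ be the path of $X$, and drop the subscript from $\alpha,\beta,c,\bar c$. Call $(i,y)\in R$ *close* if $d(i,y)\le\kappa$. If no state is close, no pair is free. Otherwise $s\le\kappa$.

Call a column $y\in[y_0..y_1)$ *active* if $y\in E$, or if
$$D[\beta,y]\le3\kappa\quad\text{and}\quad U_t\ge D[\beta,y]+t/4\ \text{ for both }t\in\{\bar c,s\}.\tag8$$
A compatible pair $(x,y)$ is free exactly when $(x+1,y)$ is close and $y$ is active.

The numbers $U_t$ are defined as follows. Let $X^*$ be the piece starting at $\beta$. At least $\bar c$ pieces lie between $X$ and $X^*$, so they are in different blocks of order $\bar c$. Also, $s>\bar c$ implies $s\le P\le\rho$.

- If $t=\bar c$, or if $X$ and $X^*$ are in different blocks of order $\rho$, put $U_t=D[\beta,y^{(t)}]$. By (O) and (L), this entry has been computed. It is small if $D[\beta,y]\le3\kappa$, by (1) and (5).
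- Otherwise $U_t$ is the answer to a *look-ahead request*, defined in Section 5. Here we only need $U_t\ge D[\beta,y^{(t)}]$.

**Lemma 3.5.** *We have $D[0,n]\ge\mathsf{ed}(S)$, with equality if $\mathsf{ed}(S)\le k$.*

*Proof.* Restricting $F$ cannot lower costs. Suppose $\mathsf{ed}(S)\le k$, and fix an optimal unrestricted matching. We show that each of its compatible pairs $(x,y)$ is free, by induction on $y-x$. Only critical cells matter.

Put $i=x+1$. By induction, $D[i,y]$ is at most the cost $v\le k$ that the matching incurs inside the pair. Thus $d(\beta,y)\le d(i,y)\le\kappa$, and (5) gives $D[\beta,y]\le3\kappa$.

Suppose $y\notin E$ and $t\in\{\bar c,s\}$. Let $i'\ge\alpha$ be the last position before $i$ of height $H(i)-t$, and let $y'=y^{(t)}$. The word $S[i'..i)S[y..y')$ is balanced. Hence Lemma 2.1(b) gives
$$v+\mathsf{ed}(S[0..i)S[y..n))\le\mathsf{ed}(S)\le\mathsf{ed}(S[i'..y'))+\mathsf{ed}(S[0..i)S[y..n)).$$
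So $D[i',y']\ge D[i,y]$, and therefore $a[i',y']\ge a[i,y]$. By (6), $a[\beta,y']\ge a[\beta,y]-6c$. This says that $D[\beta,y']-D[\beta,y]\ge t/2-3c\ge t/4$, so $y$ is active. ∎

#### Split requests

A *split request* asks for $G[i,j]$ at a state of the current cell. We allow three kinds.

- **(R1)** $i$ or $j$ is within distance 2 of $E$.
- **(R2)** $X$ and $Y$ are long, and their paths have equal or nested spans.
- **(R3)** The cell is critical, and $(i,j)$ is $(i_0,y)$ or $(i_0+1,y-1)$, where $(i_0,y)$ is close and $y\notin E$ is active.

The answer must be at least $G[i,j]$. It must equal $G[i,j]$ if that value is admissible. For (R3), equality is required only if also $G[i,j]=D[i,j]$.

A *spine cell* consists of a long piece of openings and a long piece of closings of the same path $\pi$. Let $\tau$ be the peak at which $\pi$ ends. In such a cell, an (R2) request may instead ask for $G^L$ or $G^R$, the minimum over the pivots of $M$ that are at most $\tau$ or at least $\tau$, respectively.

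#### Processing non-spine cells

If $X\times Y$ has no free pair, (7) evaluates any state of a stored line with two (R1) requests.

Otherwise $X$ consists of openings and $Y$ of closings. We choose *work columns* containing every small state $(x+1,y)$ for which $(x,y)$ is free. Up to mirroring, there are three cases.

- If $Y$ is a single character, take the known column $y_0$.
- If both pieces are long and the span $Z_\pi$ of $X$ is inside that of $Y$, take the columns with $|H(y)-H(\beta_\pi)|\le\Lambda$. This suffices by (2).
- If the cell is critical, take the active columns, each restricted to its interval of close states.

Compute the segments of the work columns from left to right. From each segment of column $y$, keep only the leftmost free pair $(x,y)$ with $x+1$ in the segment. Treat row $x_1$ as an additional segment.

To evaluate a state, use (7) with $|x-i|$ in place of $x-i$, minimizing over all kept pairs with $y<j$. By Lemma 2.4, every term remains an upper bound. If $(x',y)$ was discarded in favor of $(x,y)$, then $D[x'+1,y]=D[x+1,y]+(x'-x)/2$, so the kept term is no larger than the discarded one. The evaluation is therefore exact on small states. It takes two requests and two orthogonal range-minimum queries, one for $x\ge i$ and one for $x<i$.

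After the work columns, compute the stored lines in the same way.

**Runtime.** There are $\tilde O(k^2)$ cells, and the stored lines have $\tilde O(k^2)$ segments in total.

Fix a path $\pi$. Its long pieces together have $O(\lambda\Lambda)$ distinct work columns in the nested case. In the critical case, each work column is in $E$ or is a $\bar c_\pi$-riser of row $\beta_\pi$, so there are $\tilde O(k)$ of them. We find the risers once per pair $(\pi,Y)$, which takes $\tilde O(kc_\pi)$ time in total by Lemma 3.4.

By Lemma 3.2, each of these columns needs $\tilde O(p_\pi)$ requests over all pieces of $\pi$, including the tests (8). The total is $\tilde O(k^2)$ time and requests.

#### Processing spine cells

Define the *level* of a character of $\pi$ to be the height of its upper end. The level of a character in a span hanging from $\pi$ is the height of that span's endpoints.

We first collect *sources*, which are states with admissible values. They are:

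- the admissible values of $G$ on rows $x_1,x_1-1$ and columns $y_0,y_0+1$;
- for each column $j$, the value of $G^L$ at the last row of each maximal progression $i,i+2,\dots$ in $[x_0..x_1)$ on which $G^L[i,j]$ is admissible and $2G^L[i,j]+H(i)$ is constant;
- the mirror sources for $G^R$.

Along such a progression, $G^L[i,j]=G^L[i+2,j]+1$. The same identity holds for the split at a non-pivot $x_1+1$. Hence, by Lemma 3.3, each small state is a source with its exact value, or obtains its exact value by a step from a small state.

**Lemma 3.6.** *All sources of all spine cells can be found with $\tilde O(k^2)$ requests.*

*Proof.* The first kind contributes $O(\Lambda)$ states per piece and $O(1)$ per cell. For the second kind, we use binary search as in Lemma 3.2, so it suffices to count progressions.

Fix $\pi$ and a column $j$. For each opening $S[i]$ of $\pi$, put
$$\Phi(i)=\min\{b[i,m]+b[m,j]: m\text{ a pivot},\ i<m\le\tau\}.$$
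In a spine cell, this equals $2G^L[i,j]+H(i)-H(j)$. For $i\le i'\le\tau$, the height never falls below $H(i)$ on $[i..i']$, so (5) gives $b[i,i']\le3w(i,i')+2$.

Take a row $i$ at which $G^L$ is admissible, with minimizer $m$. Let $T$ be $w(i,m)$ plus the number of pieces of $\pi$ meeting $[i..m)$. Traverse the rows of $\pi$ of one parity in $[i..m)$ from left to right.

- Inside a piece, $\Phi$ does not decrease.
- From any row $i'$ to a later row $i''$, it decreases by at most $3w(i',i'')+2$.
- It never exceeds $\Phi(i)+3w(i,m)+2$, because $m$ remains available.

Thus its total decrease is $O(T)$, and so is its total increase. The range $[i..m)$ contains $O(T)$ progressions.

Cover the admissible rows greedily from the left by such disjoint ranges. By (2), $H(i)$ and $H(m)$ are within $\Lambda$ of $H(j)$. The level of each counted marked character, and the height $H(x_1)$ of each counted piece, lie between $H(i)$ and $H(m)$. Distinct columns have distinct heights, so each character and piece is counted for $O(\Lambda)$ columns. In particular, only columns with $|H(j)-H(x_1)|\le\Lambda$ need be examined for $X$. The total is $O(\Lambda p_\pi)$. ∎

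We now run a multi-source version of the Landau–Vishkin method, which [BO16, FGK+24] also adapted to Dyck sequences. A *diagonal* is the set of states of the rectangle with a given $i+j$. Its innermost state is its *entry*, and its outermost state is its *exit*.

Put the sources in a priority queue ordered by value, with the outermost first among ties. Each diagonal remembers the outermost state reached so far. Discard an extracted candidate if it is inadmissible or not beyond that state. Otherwise *expand* it:

1. Follow free diagonal steps as far as possible, using one longest common extension query, and remember the state reached.
2. Insert the results of its five steps, with the value increased by 1. Replace a result outside the rectangle by the exit of its diagonal, or drop it if that diagonal is empty.

All values are upper bounds on $D$; for the replaced results this is Lemma 2.4. Conversely, for a small state $(i,j)$, some expansion of value at most $D[i,j]$ ends at or beyond it. This follows by induction on $j-i$. It is clear for a source with its exact value. An expansion cannot stop just before a free step. For a step of cost 1, the same step is taken from a state at or beyond the predecessor.

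Thus we obtain $D$ at all small exits, that is, on the outer row and column. Repeating the procedure without row $x_0$, and then without column $y_1$, gives the other two stored lines.

To count expansions, let $w_X$ be the number of marked characters of $Z_\pi$ whose level is within $2\Lambda$ of $H(x_1)$.

**Claim 3.7.** *Let $(x_1,j)$ be the entry of a diagonal, with $|H(x_1)-H(j)|\le\Lambda$. If a state $(i',j')$ on it has $D[i',j']\le\Lambda$, then $D[x_1,j]\le D[i',j']+\min\{2|X|,w_X\}$.*

*Proof.* The bound $2|X|$ is Lemma 2.1(a). For the other bound, delete from $S[i'..j')$ all hanging spans of level at most $H(x_1)+2\Lambda$. This does not increase the cost, and all remaining valleys are higher than $H(x_1)+2\Lambda$.

We claim that repeatedly removing the first opening and the last closing, until we reach the entry, does not increase the cost either. This is clear if they are paired together or one of them is unmatched. Otherwise let $x<y$ be their respective partners. The prefix ending at $x$ has cost at most $\Lambda$, so it ends at height at most $H(x_1)+2\Lambda$. If $S[x]$ were a closing and $S[y]$ an opening, there would be a valley of at most this height. So $S[x]$ is an opening or $S[y]$ is a closing. Then an old pair costs 1, and the new pair $(x,y)$ costs at most 1.

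Finally, reinsert the deleted spans. Their levels are at least $H(x_1)-\Lambda$, so the reference matching handles them at cost at most $w_X$. ∎

**Lemma 3.8.** *There are $\tilde O(k^{2.5})$ expansions in total.*

*Proof.* Only diagonals whose offset $\eta=H(i)-H(j)$ satisfies $|\eta|\le\Lambda$ matter. Charge a diagonal to $X$ if its entry is in row $x_1$, and to $Y$ otherwise. Each piece is charged $\tilde O(k)$ times.

Let $v_{\rm in},v_{\rm out},v_{\min}$ be the entry, exit, and minimum values of $\min\{D,\Lambda\}$ on a diagonal of $R$. Its expansions have distinct values. So each of the three executions makes at most
$$(v_{\rm out}-v_{\rm in})+(v_{\rm in}-v_{\min})+3$$
expansions on it.

For the first term, fix $\pi$ and $\eta$. The diagonals with at least two states occupy non-overlapping height ranges; order them from the inside out. Between one exit and the next entry, we add hanging spans and some number $g$ of characters of $\pi$ on each side. By Lemma 2.1, $D$ falls by at most $2g$. Each of these $g$ pairs of characters involves a one-character piece, so the numbers $g$ sum to at most $p_\pi$. By (2) and (5), all values of $D$ at offset $\eta$ lie in $[|\eta|/2,|\eta|/2+3c_\pi]$. The first terms therefore telescope to $O(p_\pi)$, which gives $\tilde O(k^2)$ overall.

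For the second term, by Claim 3.7 and its mirror, it suffices to show $\sum_X\min\{|X|,w_X\}=\tilde O(k^{1.5})$. Pieces with $w_X\le\sqrt k$ satisfy this bound. For the others, divide the heights of each path into windows of length $\Lambda$, and assign $X$ to the window of $H(x_1)$. Only $O(c_\pi/\sqrt k)$ windows receive such a piece. Each contributes at most $\Lambda+c_\pi$, since all its pieces but one lie within the window. ∎

We have proved the following.

**Theorem 3.9.** *The value $\min\{\mathsf{ed}(S),k+1\}$ can be computed deterministically in $O(n)+\tilde O(k^{2.5})$ time, plus $\tilde O(k^2)$ split and look-ahead requests.*

## 4 Valiant-like recursion

The pieces strictly between $X$ and $Y$ decompose into maximal blocks, at most two of each order. Call such a block $K$ *large* if its order $r$ is at least $\rho$. All but $\tilde O(\rho)$ elements of $M$ lie strictly inside large blocks. We try the other splits directly.

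For a large $K$, let $I$ and $J$ be the blocks of order $r$ containing $X$ and $Y$. One of them is the sibling of $K$. We call it the *near* block and denote it by $B$; the other is the *far* block. For a fixed $K$, the near block is fixed, and the at most $N/r$ possible far blocks are disjoint.

We preprocess the triple $(I,K,J)$ when it is first needed. By (O), the pairs $(I,K)$ and $(K,J)$ are then finished.

Let $\mu$ be the minimum height in $K$. A pivot $m$ strictly inside $K$ is *relevant* if $H(m)\le\mu+\Lambda$, and $H(m)\le H(\alpha_\sigma)+c_\sigma+1$ for every span $Z_\sigma\subseteq K$ with $\alpha_\sigma<m<\beta_\sigma$.

**Lemma 4.1.** *A pivot strictly inside $K$ that attains an admissible value of $G$, $G^L$ or $G^R$ is relevant. The relevant pivots have strictly increasing integer coordinates $z(m)\in[0..V]$, where $V=\tilde O(k)$, such that $D[m,m']\le z(m')-z(m)$ for $m<m'$.*

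*Proof.* The first condition of relevance follows from (2). Suppose the second fails, with $h=H(m)-H(\alpha_\sigma)>c_\sigma+1$. By (3),
$$D[i,m]+D[m,j]\ge D[i,\alpha_\sigma]+D[\beta_\sigma,j]+h-1>D[i,\beta_\sigma]+D[\beta_\sigma,j].$$
So the pivot $\beta_\sigma$ gives a better split. In a spine cell it lies on the same side of $\tau$ as $m$.

For consecutive relevant pivots, set $z(m')-z(m)=d(m,m')+3w(m,m')+2$. By (5), it remains to bound the sum of the terms $d(m,m')$. Each counted character is twinless, or its twin pair encloses a relevant pivot. A path with $Z_\sigma\subseteq K$ contributes $O(c_\sigma)$ such characters. At most $2\lambda$ other spans meet $K$, and their paths contribute $O(\Lambda)$ each. ∎

Write $\mathrm{MM}(n_1,r,n_2)$ for the time to multiply $n_1\times r$ and $r\times n_2$ matrices of $O(\log k)$-bit integers. The following lemma is proved in Section 6.

**Lemma 4.2.** *Consider at most $r$ points with distinct integer coordinates, and integer-valued functions $A_1,\dots,A_{n_1}$ and $B_1,\dots,B_{n_2}$ on them. Suppose the functions are 1-Lipschitz in the coordinate and all numbers are bounded by $k^{O(1)}$. Each $j$ has a mask, which is a union of $\delta_j$ coordinate intervals of total length $L_j$.*

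*For any integer $Q\ge1$, after $\tilde O(Q\cdot\mathrm{MM}(n_1,r,n_2))$ preprocessing, we can compute the minimum of $A_i+B_j$ over the mask of $j$ in expected time $\tilde O(Q+\delta_j+L_j/Q)$. Answers are always correct. The time bound holds for queries that do not depend on the random choices.*

**Tables.** Given lists of rows in $I$ and columns in $J$, apply Lemma 4.2 on the relevant pivots to
$$A_i(m)=\min\{D[i,m']+|z(m)-z(m')|: m'\text{ relevant},\ (i,m')\text{ small}\}$$
and to the mirror functions $B_j$. If there is no such $m'$, the answers for that line are $\infty$. By (4), $A_i(m)\ge D[i,m]$, with equality if $(i,m)$ is small.

We call the result a *table*. It returns an *estimate* for $(i,j)$ with two properties:

- it is at least the best split at a masked pivot;
- it is at most every split at a masked pivot whose two parts are small.

A table "without masks" uses the single interval $[0..V]$.

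**Grids.** We shorten the lists by bucketing, as in dominance products [Mat91]. Take a set of pieces of $J$. For each parity, sort the right ends of the segments that the rows of relevant pivots have in these pieces, with multiplicity. The *grid* consists of every $\rho$-th of these ends, together with the last position of each parity in each piece.

For $j$ in these pieces, let $j^+\ge j$ be the next grid position of the same parity. By (3),
$$D[m,j]\le D[m,j^+]+(H(j)-H(j^+))/2.$$
If $(m,j)$ is small, then equality holds and $(m,j^+)$ is small, unless its segment ends in $[j..j^+)$. There are fewer than $\rho$ such exceptions, and we try them directly. Thus a table on a grid gives estimates for all columns of these pieces at an extra cost of $\tilde O(\rho)$. The same applies to rows.

By Lemma 3.2, the grid for the whole near block has size $\tilde O(r+rk/\rho)=\tilde O(Pr)$. The grids for all far blocks have total size $\tilde O(N+rk/\rho)=\tilde O(Pr)$.

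## 5 Faster procedure for splits

Fix a large block $K$ of order $r$, and let $W=r+\sum_{Z_\sigma\subseteq B}c_\sigma$. Over all $K$ of one order, $\sum W=\tilde O(k)$.

We build $\tilde O(1)$ *families* of tables, each with one table per far block and a common parameter $Q$. Let $n_{\rm near}$ be the maximum length of a list on the near side, and $n_{\rm far}$ the total length of the lists on the far side. Every family will satisfy
$$Q=\tilde O(P),\quad n_{\rm near}=\tilde O(PW),\quad n_{\rm far}=\tilde O(Pk),\quad Q\,n_{\rm near}n_{\rm far}=\tilde O(P^2Wk).\tag9$$

### 5.1 Requests with an explicit endpoint

A path is *special* if its span meets $B$ without being contained in it. There are at most $2\lambda$ special paths. A position is *explicit* if it is within distance 2 of $E$, or if it is an end of a character of a special path and its height is within $2\Lambda$ of $\mu$. There are $\tilde O(k)$ explicit positions. By (2), any other position on a special path forms no small state with a relevant pivot, so its estimate can be $\infty$.

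Build one family on explicit rows and grid columns, and one on grid rows and explicit columns, with $Q=P$ and without masks. Repeat both with the masks "$m\le\tau$" and "$m\ge\tau$" for the peak $\tau$ of each special path. One side has size $\tilde O(k)$ and the other $\tilde O(Pr)$. Since $k\le Pr\le PW$, condition (9) holds. A query takes $\tilde O(\rho)$ expected time.

These tables answer (R1). They also answer (R2), because the outer span contains both $X$ and $Y$ and so belongs to a special path. They answer (R3) when the piece in the near block lies on a special path.

They also define the look-ahead requests. In such a request, (L) places $(\beta,y^{(s)})$ in the same pair of order-$\rho$ blocks as the current cell, and $\beta$ is explicit. Let $U_s$ be the minimum of its estimates over the large blocks of the current cell, or $\infty$ if there are none. Then $U_s\ge D[\beta,y^{(s)}]$, as required.

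### 5.2 The remaining requests

It remains to handle (R3) when the piece in the near block lies on a path whose span is inside $B$. We use the notation of (8) and put $y'=y^{(s)}$.

First, $y'$ lies in $J$. If $B=J$, this holds because the span of the path of $Y$ is inside $J$. If $B=I$, then $I$ contains $Z_\pi$, so $r\ge\max\{\bar c,P\}\ge s$ and (L) applies.

Cut $[0..V]$ into $\tilde O(k/s)$ *chunks* of length $s/16$, and choose a representative pivot in each nonempty chunk. A chunk is *heavy* for a column $y$ if $y^{(s)}$ lies in $J$ and $y$ is an $s$-riser of the representative's row.

**Lemma 5.1.** *If a relevant pivot $m$ is tight for the requested state, then its chunk is heavy for $y$.*

*Proof.* Let $i$ be the requested row. Whether the requested column is $y$ or $y-1$, tightness and (5) give
$$D[i,m]+D[m,y]\le D[i,y]+2\le3\kappa.\tag{10}$$
Also $D[y,y']\le3\kappa$, so $D[m,y']\le6\kappa$. Write $\Delta(p)=D[p,y']-D[p,y]$. We show $\Delta(m)\ge s/4-5c$.

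Suppose first that $U_s$ was defined as $D[\beta,y']$. By (8) and (6), $\Delta(i)\ge\Delta(\beta)-3c\ge s/4-3c$. By (1) and (10), $\Delta(m)\ge\Delta(i)-2$, as needed.

Otherwise $U_s$ is the answer to a look-ahead request, and $\beta<m$. By (6) and (10),
$$a[\beta,m]+a[m,y]\le a[i,m]+a[m,y]+1\le a[i,y]+5\le a[\beta,y]+10c.$$
That is, $D[\beta,m]+D[m,y]\le D[\beta,y]+5c$. In particular $(\beta,m)$ is small. By the definition of $U_s$ and by (8),
$$D[\beta,m]+D[m,y']\ge U_s\ge D[\beta,y]+s/4.$$
Subtracting the two inequalities gives the bound.

Since $s\ge64c$, we have $\Delta(m)\ge s/8$. By (4), moving from $m$ to the representative changes each of the two values by at most $s/16$. Both states stay small, and their difference stays nonnegative. ∎

For each power of two $s\le\kappa$, we build the following families, and their mirror images. On the near side, we use only long pieces whose paths have their spans inside $B$.

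**Rows.** If $s<P$, a piece of scale $s$ has at most $s$ characters, and we list all its rows. If $s\ge P$, we use a grid. On the near side, each pivot column has $O(W)$ segments by Lemma 3.2, so this grid has size $O(r+rW/\rho)=O(PW)$. Thus there are $\tilde O(W\min\{s,P\})$ rows if they are on the near side, and $\tilde O(k\min\{s,P\})$ in total if they are on the far side.

**Columns.** The mask of column $j$ is the union of the chunks that are heavy for $j$ or for $j+1$. Let $\delta_j$ be their number. By Lemma 5.1, it suffices to minimize over this mask. If $\delta_js\le\rho$, we scan it directly.

Group the other columns by the power of two $\delta$ with $\delta\le\delta_j<2\delta$, and build one family per group. By Lemma 3.4, a chunk belongs to the masks of $O(W)$ columns on the near side, or $\tilde O(k)$ columns on the far side. Hence the group has $\tilde O(Wk/(\delta s))$ or $\tilde O(k^2/(\delta s))$ columns, respectively.

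**The parameter $Q$.** If $\delta>\rho$, drop the masks and take $Q=P$. Otherwise keep them and take $Q=\lceil\delta s/\rho\rceil$. In both cases a query takes $\tilde O(\rho)$ expected time. Since $\rho/2<\delta s=\tilde O(k)$, the first three bounds of (9) hold. In both cases $Q\min\{s,P\}=O(P\delta s/\rho)$, so
$$Q\,n_{\rm near}n_{\rm far}=\tilde O\Big(Wk\cdot\frac{P\delta s}\rho\cdot\frac k{\delta s}\Big)=\tilde O(P^2Wk).$$

By the last claim of Lemma 3.4, the masks can be found in $\tilde O(ks)$ time per chunk, and hence in $\tilde O(k^2)$ time per block $K$.

### 5.3 Total runtime

*Proof of Theorem 1.1(1).* The answers of all tables are determined by the input, so the sequence of requests does not depend on the random choices. The requests therefore take $\tilde O(k^2\rho)=\tilde O(k^{3-\xi})$ expected time. There are $O(P)$ blocks of order at least $\rho$, so grids and masks take $\tilde O(k^2P)\le\tilde O(k^{3-\xi})$ time. It remains to bound the matrix products.

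Fix an order $r=N^\theta$, and pad every list to length at least $r$. There are $\tilde O((N/r)^2)$ tables of this order. By (9), they satisfy
$$\sum Q\,n_1n_2\le\sum_{\text{families}}Q\,(n_{\rm near}+r)(n_{\rm far}+N)=\tilde O(P^2k^2).$$
Cut each product into $O(1+n_1n_2/(Pr^2))$ products of shape $rt_1\times r\times rt_2$, where $t_1,t_2\ge1$ and $t_1t_2\le P$. Counted with multiplicity $Q$, this gives $\tilde O(P(N/r)^2)$ products.

Put $\omega^*=\omega(1,1,1+\xi)\ge2+\xi$. The function $\omega(\cdot,\cdot,\cdot)$ is symmetric and convex. So each product has exponent, to base $N$, at most
$$\omega(\theta,\theta,\theta+\xi)\le\theta\omega^*+(1-\theta)\xi\le\omega^*-2(1-\theta).$$
Rounding exponents up to multiples of a small constant leaves finitely many shapes. The total time is $O(PN^{\omega^*+\varepsilon/2})$ up to logarithmic factors. Together with Theorem 3.9, this proves the bound. ∎

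### 5.4 Derandomization

We use the main theorem of [JPSX26]. It computes the $(\min,+)$ product of two $N\times N$ integer matrices deterministically in $N^{(3+\omega)/2+o(1)}$ time, provided each row of the second matrix is nondecreasing with entries in $[1..N]$.

*Proof of Theorem 1.1(2).* Keep the same lists, drop the masks of Section 5.2, and compute all entries of every table in advance. The masks of Section 5.1 only restrict the set of pivots.

Treat the two parities of columns separately. In the first matrix, put $b[i,m]$ if $(i,m)$ is small, and $2\Lambda+1$ otherwise. In the second, put the least $b[m,j']$ over the listed $j'\ge j$ for which $(m,j')$ is small, or $2\Lambda+1$ if there is none. The rows of the second matrix are nondecreasing, with entries $O(N)$.

Treat product entries above $2\Lambda$ as $\infty$, and convert the others from $b$-values to $D$-values. By (3), these are estimates in the sense of Section 4.

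By (9), $(n_{\rm near}+N)(n_{\rm far}+N^2/r)=\tilde O(P^2Wk)$ for each family. So all tables together require $\tilde O(P^2)$ square products of size $O(N)$. The total time is $O(n)+\tilde O(k^3/P+P^2N^{(3+\omega)/2+o(1)})$. Choose $\xi=(3-\omega)/6$. ∎

**The remaining gap.** The randomized algorithm pays the factor $P$ twice: once for the parameter $Q$, and once because a grid has about $Pk$ positions rather than $k$. Removing the second factor would give the exponent $(3+\omega)/2$. Whether this is possible remains open.

## 6 $(\min,+)$ queries for Lipschitz functions

We prove Lemma 4.2. Working modulo a random prime and subtracting the false contributions is the idea of Chi et al. [CDXZ22]. The polynomial encoding is that of [AGM97], and data structures for single $(\min,+)$ entries appear in [SX20].

**Preprocessing.** Choose a uniformly random prime $p\in(Q,2Q]$. Multiply the polynomial matrices with entries $\zeta^{A_i(m)\bmod p}$ and $\zeta^{B_j(m)\bmod p}$, replacing the latter by 0 outside the mask of $j$. For each $(i,j)$, this gives the number of masked points at which $f=A_i+B_j$ has each residue modulo $p$. One further integer product gives the sum of $f$ over the mask. The time is $\tilde O(Q\cdot\mathrm{MM}(n_1,r,n_2))$.

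**Queries.** We find the minimum by binary search on a threshold $v$. We have $f\ge v$ throughout the mask if and only if
$$\sum_m\Big\lfloor\frac{f(m)-v}p\Big\rfloor=\sum_m\max\Big\{0,\Big\lfloor\frac{f(m)-v}p\Big\rfloor\Big\},$$
where both sums range over the mask. The left side follows in $O(p)$ time from the residue counts and the sum of $f$.

For the right side, walk through the masked points in order. At a stop $m$, let $g$ be the distance from $f(m)$ to the set $\{v+p,v+2p,\dots\}$. Since $f$ is 2-Lipschitz, all points at coordinate distance less than $g/2$ have the same summand as $m$. Count these points together with $m$, and jump to the next masked point. Each stop takes $\tilde O(1)$ time and advances the coordinate by at least $\max\{1,g/2\}$.

**Runtime.** Fix a power of two $\ell$, and consider the stops with $\ell\le g+1<2\ell$. Cover the mask by $O(\delta_j+L_j/\ell)$ windows of length $\ell$. Each window contains $O(1)$ such stops.

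Fix a masked point $m_0$ in a window. If the window contains such a stop, then $p$ divides a positive integer within distance $4\ell$ of $f(m_0)-v$. These $O(\ell)$ integers do not depend on $p$, and each has $O(\log k)$ prime factors. There are $\Omega(Q/\log(2Q))$ choices of $p$, so this event has probability $\tilde O(\ell/Q)$.

The expected number of these stops is therefore $\tilde O(\delta_j+L_j/Q)$. Summing over $\ell$ and over the rounds of the binary search proves the lemma. ∎
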